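\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Uniform sharp asymptotics for $q$-norms]{Uniform Sharp Asymptotics for $q$-Norms in $\ell_p^n$-Balls:\\ All Finite Exponents, Both Tails and the Condensation Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any two distinct exponents $p,q\in(0,\infty)$, the density of the $q$-norm under the cone measure of the $\ell_p^n$-sphere is determined up to a factor $1+o(1)$, uniformly on its whole support. The approximation has two terms: one of Bahadur--Ranga Rao type, and one produced by a single large coordinate. Sharp asymptotics of both tails follow for spheres and balls, including the stretched exponential upper tail for $p<q$. This extends a theorem of Kaufmann on the upper tail at a fixed level for $1\le q<p$. Applications are given to intersections and projections of $\ell_p^n$-balls. The proof conditions on the largest coordinate and applies a uniform local limit theorem to truncated, exponentially tilted measures.
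\end{abstract}
\maketitle

\section{Introduction}

Asymptotic geometric analysis often studies a convex body of large dimension through a random point in it. For the unit ball $\B_p^n$ of $\ell_p^n$, a basic question is how large the $q$-norm of such a point is or, equivalently, how much of $\B_p^n$ is covered by a dilate of $\B_q^n$.

Schechtman and Zinn \cite{SZ}, answering a question of Milman, showed that for $p<q$ the upper tail decays at speed $n^{p/q}$. Schechtman and Schmuckenschl\"ager \cite{SS} found the threshold for the intersection volume, and Schmuckenschl\"ager \cite{Sch} settled the critical case by a central limit theorem. Kabluchko, Prochno and Th\"ale \cite{KPT,KPT2} proved large and moderate deviation principles, which identify the logarithms of the deviation probabilities to first order.

Asymptotics of the probabilities themselves, in the manner of Bahadur and Ranga Rao \cite{BR}, entered the subject with the work of Liao and Ramanan \cite{LR} on projections. Kaufmann \cite{Kau} obtained them for the upper tail of the $q$-norm when $1\le q<p$, at a fixed level satisfying an admissibility condition. Fr\"uhwirth and Prochno \cite{FP} extended the result for balls to Orlicz balls and made the admissible range explicit. For power functions, their intersection theorem again concerns the upper tail with $q<p$. Recent work on stretched exponential vectors \cite{GPT} and on Schatten balls \cite{WZ} is on the logarithmic scale. We know of no sharp asymptotics for the stretched exponential deviations of the norm when $p<q$, or for small values of the norm when $q<p$.

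In these two regimes the exponential tilt on which the sharp results rely does not exist, and one coordinate carries the deviation. For the exponents $1$ and $2$, this condensation was proved by Chatterjee \cite{Cha}. It has been studied in physics by Szavits-Nossan, Evans and Majumdar \cite{SEM} and by Gradenigo, Iubini, Livi and Majumdar \cite{GILM}. The latter derive, by formal contour integration, a two-term approximation and a first-order transition for these exponents. For sums of independent stretched exponential variables, such approximations go back to Nagaev \cite{Nag}; see also \cite{AGL,EJU,BKLP}. We take from that literature the two-term form of the answer and the idea of tilting after truncating at the maximum. Its theorems do not apply directly, because the norm is a ratio of two sums and the large coordinate affects both.

We approximate the density of the norm for all finite $p\ne q$, with a relative error that tends to zero uniformly between the smallest and the largest possible value. This covers the Gaussian, moderate and large deviations, the transition to condensation, and both ends of the support. Even in the range of \cite{Kau} the result is stronger, being local and uniform in the level. As an example of the new regimes, take Milman's case $p=1$, $q=2$. For fixed $t>2$ we obtain
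\begin{equation}\label{eq:example}
\frac{\vol_n\big(\B_1^n\setminus\sqrt{t/n}\,\B_2^n\big)}{\vol_n(\B_1^n)}
=n\exp\Big(-\sqrt{n(t-2)}-\frac t2-1+\frac1{2(t-2)}\Big)(1+o(1)).
\end{equation}
We do not treat infinite exponents, and we give no rate for the error terms.

Section \ref{sec:prelim} introduces the functions appearing in the results, which are stated with their applications in Section \ref{sec:main}. Section \ref{sec:rep} reduces the problem to one density, and Section \ref{sec:dens} estimates truncated versions of it. Spheres are treated in Section \ref{sec:sphere} and balls in Section \ref{sec:ball}. Three analytic lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and important distributions}
We fix distinct $p,q\in(0,\infty)$ and put
\[
a:=\frac1{\min\{p,q\}},\qquad \beta:=\frac{\max\{p,q\}}{\min\{p,q\}}>1,\qquad N:=n-1 .
\]
The symbol $\sim$ means that the ratio of the two sides tends to $1$. Positive constants $c,C$ may change from line to line and may depend on fixed parameters, but not on $n$. We write $\overline\Phi$ for the standard normal tail and $\phi_\sigma$ for the centred normal density with variance $\sigma^2$.

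Let $\mathbf N_p$ be the law on $\R$ with density proportional to $e^{-|y|^p/p}$. For $Y$ with this law, set $m_{p,q}:=(\E|Y|^q)^{1/q}$. If $Y$ has law $\mathbf N_{1/a}$, then $X:=|Y|^{1/a}$ has mean $1$ and density
\[
g(x):=\frac{a^a}{\Gamma(a)}x^{a-1}e^{-ax},\qquad x>0 .
\]
We put $t_c:=\E X^\beta$ and $\sigma^2:=\E X^{2\beta}-(1+\beta^2/a)t_c^2$. The latter is the residual variance of $X^\beta$ after linear regression on $X$.

\subsection{Distributions on $\ell_p^n$-balls}
Let $\mathscr Z^{(n)}$ be uniform on $\B_p^n$. The law of $Z^{(n)}:=\mathscr Z^{(n)}/\|\mathscr Z^{(n)}\|_p$ is the cone measure $\mathbf C_{n,p}$. We study
\[
R_n:=n^{1/p-1/q}\|Z^{(n)}\|_q\qquad\text{and}\qquad \mathscr R_n:=n^{1/p-1/q}\|\mathscr Z^{(n)}\|_q .
\]

\begin{lemma}[\cite{RR,SZ}]\label{lem:rep}
Let $Y$ have $n$ independent coordinates with law $\mathbf N_p$, and let $U$ be uniform on $[0,1]$ and independent of $Y$. Then $Y/\|Y\|_p$ has law $\mathbf C_{n,p}$ and is independent of $\|Y\|_p$, and $U^{1/n}Y/\|Y\|_p$ is uniform on $\B_p^n$.
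\end{lemma}

In particular, $R_n$ and $\mathscr R_n$ converge in probability to $m_{p,q}$. Put $c_{n,p}:=n^{1/p}\vol_n(\B_p^n)^{1/n}$ and $c_p:=2\Gamma(1+1/p)(ep)^{1/p}$. Since $\vol_n(\B_p^n)=(2\Gamma(1+1/p))^n/\Gamma(1+n/p)$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
(c_{n,q}/c_{n,p})^n\sim\sqrt{q/p}\,(c_q/c_p)^n .
\end{equation}
To a level $z>0$ we always associate
\[
t=t(z):=\begin{cases}z^q,&p<q,\\ z^{-p},&q<p.\end{cases}
\]
In both cases the support of $t(R_n)$ is $[1,n^{\beta-1}]$.

\subsection{The rate function}
For $M\in[1,\infty]$ let
\[
\Lambda_M(\alpha,\theta):=\log\int_0^Me^{\alpha x+\theta x^\beta}g(x)\dd x .
\]
When this is finite, $\nu_{\alpha,\theta,M}$ denotes the probability measure on $(0,M)$ with density proportional to the integrand.

\begin{lemma}\label{lem:K}
For each $\theta\le0$ there is a unique $\alpha(\theta)$ such that $\nu_\theta:=\nu_{\alpha(\theta),\theta,\infty}$ has mean $1$. Let $\Sigma(\theta)$ be the covariance matrix of $(X,X^\beta)$ under $\nu_\theta$, and let $K(\theta):=\Lambda_\infty(\alpha(\theta),\theta)-\alpha(\theta)$.
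\begin{enumerate}
\item[i)] The functions $\alpha$ and $K$ are $C^\infty$ on $(-\infty,0]$, and
\[
K'(\theta)=\int x^\beta\dd\nu_\theta,\qquad K''=\frac{\det\Sigma}{\Sigma_{11}}>0,\qquad \alpha(\theta)=-\beta\theta K'(\theta),\qquad\alpha'<0 .
\]
In particular, $K(0)=0$, $K'(0)=t_c$ and $K''(0)=\sigma^2$.
\item[ii)] As $\theta\to-\infty$, we have $K'(\theta)\to1$ and $\theta^2K''(\theta)\to1/2$, and $|\theta|^3\det\Sigma(\theta)$ has a finite positive limit.
\end{enumerate}
\end{lemma}

Thus each $t\in(1,t_c]$ equals $K'(\theta)$ for exactly one $\theta\le0$, and we define
\[
I(t):=\theta t-K(\theta),\qquad \psi(t):=(a\det\Sigma(\theta))^{-1/2}.
\]
Then $I'(t)=\theta$. Using Borel's lemma, fix a $C^\infty$ extension of $K$ to a neighbourhood of $0$; our results hold for every such choice. It extends $I$ to a neighbourhood of $t_c$, where $I(t)\sim(t-t_c)^2/(2\sigma^2)$. It also extends $\alpha(\theta)=-\beta\theta K'(\theta)$. For $t>t_c$ we set $\psi(t):=\psi(t_c)=1/\sigma$. The first term of our approximation is
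\[
F_n(t):=\sqrt{\frac n{2\pi}}\,\psi(t)\,e^{-nI(t)} .
\]

For $z$ with $t>1$, define
\[
J(z):=I(\min\{t,t_c\})-\mathbf 1_{\{q<p\}}\log(zc_q/c_p),\qquad \mu(z):=zJ'(z).
\]
With $\alpha=\alpha(I'(\min\{t,t_c\}))$, we have $\mu=-\alpha/a$ if $p<q$ and $\mu=\alpha/a-1$ if $q<p$. Hence $\mu$ is continuous and nondecreasing, strictly increasing where $t\le t_c$, and $J$ is convex in $\log z$.

Note that $\alpha=0$ at $t=t_c$, and that $\alpha=a$ when $\nu_\theta$ is the law of a multiple of $|Y|^{1/a}$, with $Y$ of law $\mathbf N_{\max\{p,q\}}$. Therefore
\[
\mu(m_{p,q})=0,\qquad \mu(1/m_{q,p})=-1,\qquad J(m_{p,q})=0 .
\]
For $q<p$, the last identity uses $e^{\Lambda_\infty(a,-1/(pt))}=a^a\Gamma(1/p)(pt)^{1/p}/(\beta\Gamma(a))$. The condition $t>t_c$ means $z>m_{p,q}$ if $p<q$, and $z<1/m_{q,p}$ if $q<p$.

\subsection{The contribution of one large coordinate}
The transition takes place on the scales
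\[
\ell_n:=(a\sigma^2n)^{1/(2\beta-1)},\qquad \eps_n:=\ell_n^\beta/n .
\]
Put
\[
\Upsilon(x):=x^\beta+\frac{x^{1-\beta}}\beta,\qquad x_-:=\Big(1-\frac1\beta\Big)^{\frac1{2\beta-1}},\qquad x_c:=\Big(2-\frac2\beta\Big)^{\frac1{2\beta-1}},\qquad y_c:=\Upsilon(x_c).
\]
The function $\Upsilon$ is strictly convex, and strictly increasing on $[x_-,\infty)$.

For large $v$, the implicit function theorem provides a unique solution $\omega=\omega(v)$ near $t_c$ of
\begin{equation}\label{eq:saddle}
\beta I'(\omega)\,(v^{\beta-1}-\omega)=a .
\end{equation}
It is a smooth function of $v^{1-\beta}$, and $\omega(v)-t_c\sim a\sigma^2v^{1-\beta}/\beta$. For $v\ge x_-\ell_n$ let
\begin{equation}\label{eq:tn}
\mathsf t_n(v):=n^{\beta-1}\frac{N\omega(v)+v^\beta}{(N+v)^\beta},\qquad
t_n^-:=\mathsf t_n(x_-\ell_n),\qquad t_n^+:=t_c+2y_c\eps_n .
\end{equation}
Here $v$ will be the ratio of the large variable to the mean of the others. By the next lemma, for large $n$ each $t\in[t_n^-,n^{\beta-1})$ equals $\mathsf t_n(v)$ for exactly one such $v$. With this $v$ we define
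\begin{align*}
S_n(t)&:=aN\log(1+v/N)+NI(\omega(v)),\qquad \chi:=\frac{\beta-1}{\beta^2}\Big(\frac{\ell_n}v\Big)^{2\beta-1}\le\frac1\beta,\\
G_n(t)&:=\frac{a^an^2\,v^{a-\beta}(1+v/N)^{\beta+1-a}}{\beta\,\Gamma(a)\sqrt{1-\chi}}\,e^{-S_n(t)},\qquad
\overline G_n(t):=\frac{a^{a-1}n\,v^{a-1}(1+v/N)^{1-a}}{\Gamma(a)\sqrt{1-\chi}}\,e^{-S_n(t)} .
\end{align*}

\begin{lemma}\label{lem:G}
For large $n$, the map $\mathsf t_n$ is an increasing bijection from $[x_-\ell_n,\infty)$ onto $[t_n^-,n^{\beta-1})$. Uniformly on this interval,
\begin{equation}\label{eq:Gder}
-(\log G_n)'\sim-(\log\overline G_n)'\sim S_n'\sim\frac{an(1+v/N)^\beta}{\beta v^{\beta-1}},\qquad \int_t^{n^{\beta-1}}G_n(s)\dd s\sim\overline G_n(t).
\end{equation}
If $t=\mathsf t_n(v)$ and $v/\ell_n\to x<\infty$, then $(t-t_c)/\eps_n\to\Upsilon(x)$ and
\begin{equation}\label{eq:compare}
\frac{-\log G_n(t)}{a\ell_n}\to x+\frac{x^{2-2\beta}}{2\beta^2}=\frac{\Upsilon(x)^2}2+\frac x2\big(x_c^{2\beta-1}-x^{2\beta-1}\big),\qquad \frac{-\log F_n(t)}{a\ell_n}\to\frac{\Upsilon(x)^2}2 .
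\end{equation}
\end{lemma}

For fixed $t>t_c$, the exponent $S_n(t)$ has a finite expansion. Let $d:=(t-t_c)^{1/\beta}$. At $\eta=0$, the function
\begin{equation}\label{eq:crit}
\xi\mapsto a\log(1+\eta\xi)+I\big(t(1+\eta\xi)^\beta-\xi^\beta\big)
\end{equation}
has a nondegenerate minimum at $\xi=d$, with value $0$. This minimum persists for small $\eta$. Its value $\mathcal S(\eta,t)$ is smooth, with Taylor series $\sum_{k\ge1}b_k(t)\eta^k$. The coefficients depend only on Taylor coefficients of $I$ at $t_c$, and so not on the extension. We set
\[
\Psi_n(t):=\sum_{1\le k\le\beta/(\beta-1)}b_k(t)\,n^{1-k(1-1/\beta)} .
\]

\begin{lemma}\label{lem:Psi}
For fixed $t>t_c$ we have $v\sim(n(t-t_c))^{1/\beta}$ and $S_n(t)=\Psi_n(t)+o(1)$. The first two coefficients are
\[
b_1=ad,\qquad b_2=\frac a2d^2+at_cd^{2-\beta}-\frac{a^2\sigma^2}{2\beta^2}d^{2-2\beta}.
\]
\end{lemma}

Only $b_1$ occurs in $\Psi_n$ if $\beta>2$, and only $b_1$ and $b_2$ occur if $3/2<\beta\le2$.

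\section{Main Results}\label{sec:main}

\subsection{Sharp asymptotics for $q$-norms on spheres and balls}
Let $\varrho_n$ be the continuous density of $\log R_n$, which exists for large $n$. Put $A_n(z):=1$ if $p<q$, and $A_n(z):=\sqrt{q/p}\,(zc_q/c_p)^n$ if $q<p$.

\begin{thm}\label{thm:local}
Let $p,q\in(0,\infty)$ be distinct. Uniformly over all $z$ with $1<t<n^{\beta-1}$,
\[
\varrho_n(\log z)\sim\max\{p,q\}\,t\,A_n(z)\Big[F_n(t)\mathbf 1_{\{t\le t_n^+\}}+G_n(t)\mathbf 1_{\{t\ge t_n^-\}}\Big].
\]
If $(t-t_c)/\eps_n\to y$, the first term dominates for $y<y_c$ and the second for $y>y_c$.
\end{thm}

Since the error is relative and uniform, the theorem determines the probability of every event involving $R_n$ up to a factor $1+o(1)$. The same holds for $\mathscr R_n$, which is distributed as $U^{1/n}R_n$. We now evaluate the tails. Let
\[
P_n(z):=\begin{cases}\Pro(R_n>z),&z>m_{p,q},\\ \Pro(R_n\le z),&z<m_{p,q},\end{cases}
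\]
and define $\mathscr P_n(z)$ in the same way from $\mathscr R_n$.

\begin{thm}\label{thm:fixed}
Fix $z\ne m_{p,q}$ with $t>1$.
\begin{enumerate}
\item[i)] If $t\le t_c$, then
\[
P_n(z)\sim\frac{\sqrt{q\max\{p,q\}}\;t\,\psi(t)}{\sqrt{2\pi n}\,|\mu(z)|}\,e^{-nJ(z)} .
\]
\item[ii)] If $p<q$ and $z>m_{p,q}$, then
\[
P_n(z)\sim\frac{p^{1-1/p}}{\Gamma(1/p)}\,n\,\big(n(t-t_c)\big)^{(1-p)/q}\,e^{-\Psi_n(t)} .
\]
\item[iii)] If $q<p$ and $z<1/m_{q,p}$, then
\[
P_n(z)\sim\sqrt{\frac qp}\,\frac{q^{1-1/q}}{\Gamma(1/q)}\,\frac t{t-t_c}\,\big(n(t-t_c)\big)^{1/p}\Big(\frac{zc_q}{c_p}\Big)^ne^{-\Psi_n(t)} .
\]
\end{enumerate}
\end{thm}

For the upper tail, one formula in each case covers every level above the mean.

\begin{thm}\label{thm:uniform}
\begin{enumerate}
\item[i)] If $q<p$, then uniformly in $m_{p,q}<z<1$,
\[
\Pro(R_n>z)\sim\frac{\sqrt{2pqJ(z)}\;t\,\psi(t)}{\mu(z)}\;\overline\Phi\big(\sqrt{2nJ(z)}\big).
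\]
\item[ii)] If $p<q$, then uniformly in $m_{p,q}\le z<n^{1/p-1/q}$,
\[
\Pro(R_n>z)\sim\overline\Phi\big(\sqrt{2nI(t)}\big)\mathbf 1_{\{t\le t_n^+\}}+\overline G_n(t)\mathbf 1_{\{t\ge t_n^-\}} .
\]
\end{enumerate}
\end{thm}

For balls, the level $1/m_{q,p}$ separates two regimes.

\begin{thm}\label{thm:ball}
\begin{enumerate}
\item[i)] Fix $z>1/m_{q,p}$ with $z\ne m_{p,q}$ and $t>1$. If $x_n\to x\in\R$, then
\[
\mathscr P_n(ze^{x_n/n})\sim\frac{e^{-\mu(z)x}}{1+\mu(z)}\,P_n(z).
\]
\item[ii)] For fixed $0<z<1/m_{q,p}$ we have $\mathscr P_n(z)\sim\sqrt{q/p}\,(zc_q/c_p)^n$. At $z=1/m_{q,p}$ this holds with an additional factor $1/2$.
\end{enumerate}
\end{thm}

For $p=1$ and $q=2$ we have $t_c=2$ and $\sigma^2=4$, and $\mu=0$ above the mean. Theorems \ref{thm:fixed} and \ref{thm:ball} then give \eqref{eq:example}. In this case the transition is at $t-2\sim3\cdot2^{1/3}n^{-1/3}$.

\begin{rmk}
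The main theorems of \cite{Kau} concern the case $1\le q<p$, $m_{p,q}<z<1$ of Theorems \ref{thm:fixed}\,i) and \ref{thm:ball}\,i). In the notation of that paper, $\Lambda_p^*(z^*)=J(z)$, $qz^q\tau(z^*)_1=\mu(z)$ and $\det\mathfrak H_{z^*}=z^{2p+2q}\det\Sigma$, and the square bracket in the definition of $\gamma$ equals $1/p$. So the constants for balls agree. For spheres, our constant is $\gamma/(1+\mu)$. It equals the product $\kappa\xi$ of the arXiv version after two corrections: the factor $\det\mathfrak H_{z^*}$ is removed from $\xi^2$, and $pq(p-q)$ is replaced by $p(p-q)/q^2$ in $\kappa^2$. No result of \cite{Kau} is used below.
\end{rmk}

The proof of Theorem \ref{thm:local} rests on the following observation. Truncation at height $v$ permits tilts $e^{\theta x^\beta}$ with $\theta$ almost as large as $av^{1-\beta}$. By \eqref{eq:saddle}, the tilt needed in the presence of a large variable of size $v$ is only about $av^{1-\beta}/\beta$. As $\beta>1$, a local limit theorem applies at the saddle point, with enough room to bound the contributions around it.

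\subsection{Intersection volumes of $\ell_p^n$-balls}
Let $\D_p^n$ be the dilate of $\B_p^n$ of volume one.

\begin{cor}
Fix $\lambda>0$, and put $z:=\lambda c_p/c_q$ and $V_n:=\vol_n(\D_p^n\cap\lambda\D_q^n)$. Suppose that $t(z)>1$. Then
\[
\Big(\frac qp\Big)^{\mu(z)/2}\frac{P_n(z)}{1+\mu(z)}\sim\begin{cases}1-V_n,&z>m_{p,q},\\ V_n,&1/m_{q,p}<z<m_{p,q},\end{cases}
\]
where the asymptotics of $P_n(z)$ are those of Theorem \ref{thm:fixed}.
\end{cor}

\begin{proof}
We have $V_n=\Pro(\mathscr R_n\le\lambda c_{n,p}/c_{n,q})$. By \eqref{eq:stirling}, this level is $ze^{x_n/n}$ with $x_n\to\frac12\log(p/q)$. Apply Theorem \ref{thm:ball}\,i).
\end{proof}

The identity $V_n=\lambda^n\vol_n(\D_q^n\cap\lambda^{-1}\D_p^n)$ reduces the range $z<1/m_{q,p}$ to the range above the mean, with $p$ and $q$ interchanged.

\subsection{One-dimensional projections of $\ell_q^n$-balls}
Let $1<q\le\infty$ with $q\ne2$, and let $q^*$ be the conjugate exponent. Let $L_n$ be the length of the projection of $\B_q^n$ onto a uniformly random line.

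\begin{cor}
Theorems \ref{thm:local}--\ref{thm:uniform}, for the exponents $(2,q^*)$, hold with $R_n$ replaced by $\frac12n^{1/q-1/2}L_n$. In particular, for $1<q<4/3$ and fixed $z>m_{2,q^*}$,
\[
\Pro\big(n^{1/q-1/2}L_n>2z\big)\sim\sqrt{\frac2\pi}\,\frac n{r_n}\,e^{-r_n^2/2},\qquad r_n:=\big(n(z^{q^*}-m_{2,q^*}^{q^*})\big)^{1/q^*}.
\]
\end{cor}

\begin{proof}
By duality, the projection onto the line spanned by a unit vector $\vartheta$ has length $2\|\vartheta\|_{q^*}$. If $q<4/3$, then $\beta=q^*/2>2$, so only $b_1$ occurs in $\Psi_n$.
\end{proof}

\section{Probabilistic Representation}\label{sec:rep}

Let $X_1,\dots,X_n$ be independent with density $g$, let $\overline X_n$ be their mean, and put
\[
T_n:=\frac1n\sum_{i=1}^n\Big(\frac{X_i}{\overline X_n}\Big)^\beta,\qquad M_n:=\max_{i\le n}\frac{X_i}{\overline X_n}.
\]
Then $1\le T_n\le M_n^{\beta-1}$. By Lemma \ref{lem:rep}, the vector $(X_i/\overline X_n)_{i\le n}$ is independent of $\overline X_n$. The density of $\overline X_n$ satisfies, uniformly in $s>0$,
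\begin{equation}\label{eq:gn}
g_n(s)\sim\sqrt{\frac{an}{2\pi}}\,s^{-1}e^{-an(s-1-\log s)} .
\end{equation}
Let $f_n(\cdot\,;M)$ be the density of the measure $\Pro(T_n\in\cdot\,,\,M_n\le M)$, and let $f_n:=f_n(\cdot\,;\infty)$. Section \ref{sec:dens} shows that, for all large $n$ and all $M\ge1$, these densities exist and are bounded and continuous.

If $p<q$, then $t(R_n)$ has the law of $T_n$. Now let $q<p$. By polar integration, the law of the direction of $x$ under $\mathbf C_{n,p}$ has density $(\|x\|_q/\|x\|_p)^n\vol_n(\B_q^n)/\vol_n(\B_p^n)$ with respect to its law under $\mathbf C_{n,q}$. Under the latter measure, $(n^{1/p-1/q}\|x\|_q/\|x\|_p)^{-p}$ has the law of $T_n$. Consequently,
\begin{equation}\label{eq:rho}
\varrho_n(\log z)=\begin{cases}q\,t\,f_n(t),&p<q,\\ p\,t\,f_n(t)\,(zc_{n,q}/c_{n,p})^n,&q<p.\end{cases}
\end{equation}

We need two exact formulas for $f_n$. Write $h_n^\nu$ for the density of the mean of $n$ independent copies of $(X,X^\beta)$, where $X$ has law $\nu$.

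\begin{lemma}\label{lem:tilt}
Let $s,M\ge1$ and $\nu=\nu_{\alpha,\theta,sM}$. If $h_n^\nu$ exists and is continuous, then
\[
f_n(t;M)=\frac{s^\beta}{g_n(s)}\,e^{n[\Lambda_{sM}(\alpha,\theta)-\alpha s-\theta s^\beta t]}\,h_n^\nu(s,s^\beta t).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be continuous with compact support. Undoing the tilt and using the independence above, we get for almost every $r>0$
\[
g_n(r)\,\E[\varphi(T_n);M_n\le sM/r]=\int\varphi(t)\,r^\beta e^{n[\Lambda_{sM}(\alpha,\theta)-\alpha r-\theta r^\beta t]}h_n^\nu(r,r^\beta t)\dd t .
\]
Both sides are continuous in $r$, since $M_n$ has no atoms. Take $r=s$.
\end{proof}

For the second formula, put $u(v):=nv/(N+v)$. For given $t$, put
\begin{gather*}
\Omega(v):=t\Big(\frac Nn\Big)^{\beta-1}\Big(1+\frac vN\Big)^\beta-\frac{v^\beta}N,\\
Q_n(B):=\frac{a^an}{\Gamma(a)}\int_Bv^{a-1}\Big(1+\frac vN\Big)^{\beta-an}f_N(\Omega(v);v)\dd v .
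\end{gather*}

\begin{lemma}\label{lem:split}
There is a sequence $\kappa_n\to1$ such that, for large $n$, all $V\ge1$ and all $t$,
\[
f_n(t)=f_n(t;u(V))+\kappa_nQ_n((V,\infty)).
\]
\end{lemma}

\begin{proof}
The variable $v=X_n/\overline X_N$ is independent of $(T_N,M_N)$ and has density
\[
\frac{\Gamma(an)}{\Gamma(a)\Gamma(aN)N^a}\,v^{a-1}(1+v/N)^{-an}.
\]
The variable $X_n$ is the largest one exactly when $M_N\le v$, and then $M_n=u(v)$. Moreover,
\begin{equation}\label{eq:Tn}
T_n=n^{\beta-1}\frac{NT_N+v^\beta}{(N+v)^\beta},
\end{equation}
so $T_n=t$ means $T_N=\Omega(v)$. Symmetry and a change of variables give the formula for almost every $t$, with $\kappa_n=(N/n)^{\beta-1}\Gamma(an)/(\Gamma(aN)(aN)^a)$. Both sides are continuous in $t$, by dominated convergence and the boundedness of $f_N$.
\end{proof}

\section{Joint Density Estimates}\label{sec:dens}

We begin with a uniform version of the classical local limit theorem.

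\begin{lemma}\label{lem:llt}
Consider a family of random vectors $W$ in $\R^2$ with $\E|W|^3\le C$ and $|\E e^{i\langle\zeta,W\rangle}|\le C|\zeta|^{-c}$ for all $\zeta\ne0$. For $n\ge n_0$, the sum $n^{-1/2}\sum_{j\le n}(W_j-\E W)$ of independent copies has a continuous density $\pi_n$, and $\pi_n(x)\le C/(1+|x|^2)$. The covariance matrices are uniformly nondegenerate. The difference between $\pi_n$ and the centred Gaussian density with the same covariance tends to $0$, uniformly in $x$ and $W$.
\end{lemma}

\begin{proof}
Let $\phi$ be the characteristic function of $W-\E W$, and choose $b$ with $|\phi(\zeta)|\le1/2$ for $|\zeta|\ge b$. Iterating $1-|\phi(2\zeta)|^2\le4(1-|\phi(\zeta)|^2)$ gives $|\phi(\zeta)|\le e^{-c|\zeta|^2}$ for $|\zeta|\le b$. This proves nondegeneracy. It also bounds $|\phi(\zeta/\sqrt n)|^{n-2}$ by a fixed Gaussian on $|\zeta|\le b\sqrt n$. The integral of the same function over $|\zeta|>b\sqrt n$ is at most $Cn2^{-n}$. Fourier inversion and Taylor's formula now give the uniform convergence.

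Since $|\nabla\phi(\zeta)|\le C\min\{|\zeta|,1\}$, the Laplacian of $\phi(\zeta/\sqrt n)^n$ is bounded in modulus by
\[
C\min\{1+|\zeta|^2,n\}\,|\phi(\zeta/\sqrt n)|^{n-2}.
\]
Its $L^1$-norm is therefore bounded, and hence so is $|x|^2\pi_n(x)$.
\end{proof}

Fix $\rho\in(0,1)$. Let $\mathcal F_\rho$ consist of all $\nu_\theta$ with $\theta\le0$, and all $\nu_{\alpha,\theta,M}$ with
\[
1\le M<\infty,\qquad|\alpha|\le(1-\rho)a/2,\qquad0\le\theta\le\rho aM^{1-\beta}.
\]
For $X$ with law in $\mathcal F_\rho$, we define an invertible affine image $W=(\xi,\varphi(\xi))$ of $(X,X^\beta)$. For $\nu_\theta$ with $\theta<-1$, put $x_0:=K'(\theta)^{1/(\beta-1)}$ and
\begin{equation}\label{eq:rescale}
\xi:=|\theta|^{1/2}(X-x_0),\qquad\varphi(\xi):=|\theta|\big(X^\beta-x_0^\beta-\beta x_0^{\beta-1}(X-x_0)\big).
\end{equation}
In all other cases, put $\xi:=X$ and $\varphi(\xi):=X^\beta$.

\begin{lemma}\label{lem:family}
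These vectors $W$ satisfy the hypotheses of Lemma \ref{lem:llt}, and each of their moments is bounded uniformly over $\mathcal F_\rho$.
\end{lemma}

\begin{proof}
Outside the case \eqref{eq:rescale}, the density of $X$ is at most $Cx^{a-1}e^{-cx}$. This uses $\theta x^\beta\le\rho ax$ on $(0,M)$ for the truncated measures, and $\alpha=-\beta\theta K'$ for $\nu_\theta$. So the moments are bounded.

In the case \eqref{eq:rescale}, Lemma \ref{lem:K}\,i) and Jensen's inequality give $1\le x_0\le C$. The density of $\xi$ is
\begin{equation}\label{eq:xidens}
C_\theta\,g(x)e^{-\varphi(\xi)},\qquad x=x_0+|\theta|^{-1/2}\xi>0 .
\end{equation}
We have $\varphi\le C$ on $[0,1]$, so $C_\theta\le C$. By convexity, $\varphi(\xi)\ge c\min\{\xi^2,|\xi|\}$. For $x\ge1/2$ the function $g$ is bounded, while for $x<1/2$ we have $c|\theta|\le\varphi\le C|\theta|$. Hence all moments of $W$ are bounded, the region $x<1/2$ contributes $O(e^{-c|\theta|})$ to each, and the density of $X$ is at most $Cx^{a-1}$ in that region.

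It remains to prove the Fourier decay. For large $L$, restrict $\xi$ to the interval on which $|\xi|\le L$, $1/L\le X\le L$ and $X<M$. In all cases this discards probability at most $CL^{-c}$. On the interval, $L^{-C}\le\varphi''\le L^C$ and $|\varphi'|\le L^C$. The supremum and the total variation of the density of $\xi$ there are also at most $L^C$.

Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Stein} bounds an oscillatory integral over an interval by $C\lambda^{-1/k}$ times the sum of the supremum and the variation of the amplitude. It applies when the $k$-th derivative of the phase is at least $\lambda$ in modulus, with a monotone first derivative if $k=1$. We use the phase $\zeta_1\xi+\zeta_2\varphi(\xi)$, with $|\zeta|$ large and $L=|\zeta|^\eta$ for a small $\eta>0$. If $|\zeta_2|\ge|\zeta|^{1/2}$, take $k=2$ and $\lambda=|\zeta|^{1/2}L^{-C}$. Otherwise take $k=1$ and $\lambda=|\zeta|/4$. In either case
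\[
|\E e^{i\langle\zeta,W\rangle}|\le CL^{-c}+CL^C|\zeta|^{-1/4},
\]
which is the required bound when $\eta$ is small.
\end{proof}

Taking $\alpha=\theta=0$ and $s=1$ in Lemma \ref{lem:tilt} now gives the existence and continuity claimed in Section \ref{sec:rep}. It also gives
\begin{equation}\label{eq:sup}
f_n(t;M)\le f_n(t)\le C\sqrt n .
\end{equation}

\begin{proposition}\label{prop:dens}
Fix $\rho\in(0,1)$ and $c_0>0$.
\begin{enumerate}
\item[i)] Uniformly in $1<t\le t_c$, we have $f_n(t)\sim F_n(t)$.
\item[ii)] Let $n^{c_0}\le M<\infty$, $0\le\theta\le\rho aM^{1-\beta}$ and $\omega\in\R$, and put $x:=\sqrt n(\omega-K'(\theta))$. Uniformly in these parameters,
\[
n^{-1/2}e^{n(\theta\omega-K(\theta))}f_n(\omega;M)=\phi_\sigma(x)+o(1),
\]
and the left-hand side is at most $C/(1+x^2)$.
\item[iii)] If $M\ge1$ and $t_c\le t\le M^{\beta-1}$, then
\[
f_n(t;M)\le C\sqrt n\,\big(1-\rho(t-t_c)M^{1-\beta}\big)^{an}\exp(CnM^{2-2\beta}).
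\]
\end{enumerate}
\end{proposition}

\begin{proof}
i) Apply Lemma \ref{lem:tilt} with $s=1$ and $\nu=\nu_\theta$, where $K'(\theta)=t$. The point $(1,t)$ is the mean of $(X,X^\beta)$ under $\nu$. Lemmas \ref{lem:llt} and \ref{lem:family}, together with affine invariance, give $h_n^\nu(1,t)\sim n/(2\pi\sqrt{\det\Sigma(\theta)})$ uniformly. Now use \eqref{eq:gn}.

ii) For large $n$, the measure $\nu=\nu_{\alpha(\theta),\theta,M}$ belongs to $\mathcal F_\rho$. Consider the three functions of $\theta$
\[
\Lambda_M(\alpha(\theta),\theta)-\alpha(\theta)-K(\theta),\qquad\partial_1\Lambda_M(\alpha(\theta),\theta)-1,\qquad\partial_2\Lambda_M(\alpha(\theta),\theta)-K'(\theta).
\]
Each derivative of these functions is bounded on $[0,\rho aM^{1-\beta}]$, uniformly in $M$, because the tilted measures have uniformly bounded moments. For $M=\infty$, all three vanish identically on $\theta\le0$. Their derivatives at $0$ depend polynomially on the joint cumulants of $(X,X^\beta)$, which truncation changes by $O(e^{-cM})$. Taylor's formula and $\theta\le CM^{1-\beta}$ therefore show that all three functions are $O(M^{-k})$ for every $k$, and hence $o(1/n)$.

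Lemma \ref{lem:tilt} with $s=1$ now gives
\[
f_n(\omega;M)=(1+o(1))\sqrt{2\pi n/a}\;e^{-n(\theta\omega-K(\theta))}\,\pi_n\big(o(1),x+o(1)\big).
\]
The covariance matrix under $\nu$ tends to $\Sigma(0)$, which satisfies $\det\Sigma(0)=\sigma^2/a$ and $(\Sigma(0)^{-1})_{22}=\sigma^{-2}$. Both assertions follow from Lemma \ref{lem:llt}.

iii) Put $w:=\rho(t-t_c)M^{1-\beta}\in[0,\rho]$. Apply Lemma \ref{lem:tilt} with $s=1/(1-w)$, $\alpha=0$ and $\theta=\rho a(sM)^{1-\beta}$. We have $h_n^\nu\le Cn$ and $\Lambda_{sM}(0,\theta)\le\theta t_c+C\theta^2$. Since $s\ge1$,
\[
\theta t_c-\theta s^\beta t\le-\theta s^\beta(t-t_c)=-asw .
\]
By \eqref{eq:gn}, the total exponent is at most $n[a(s-1-\log s)-asw+C\theta^2]=n[a\log(1-w)+C\theta^2]$. The factor $s^{\beta+1}$ is bounded.
\end{proof}

\section{Proof of the Main Results for $\ell_p^n$-Spheres}\label{sec:sphere}

We first evaluate the integral of Lemma \ref{lem:split} near its saddle point. For $t\ge t_n^-$, let $v_*$ be the solution of $\mathsf t_n(v_*)=t$, and put
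\[
\omega_*:=\omega(v_*),\qquad\theta_*:=I'(\omega_*),\qquad B_\delta:=\big((1-\delta)v_*,(1+\delta)v_*\big).
\]
Then $\Omega(v_*)=\omega_*$, and $\theta_*\sim av_*^{1-\beta}/\beta$ by \eqref{eq:saddle}.

\begin{proposition}\label{prop:saddle}
For every sufficiently small fixed $\delta>0$, and every sequence of levels $t$ with $\liminf v_*/\ell_n\ge x_c$, we have $Q_n(B_\delta)\sim G_n(t)$.
\end{proposition}

\begin{proof}
We can write
\[
\Omega(v)=\omega_*\Big(\frac{N+v}{N+v_*}\Big)^\beta+\frac1N\bigg[\Big(v+\frac{N(v_*-v)}{N+v_*}\Big)^\beta-v^\beta\bigg].
\]
Thus $|\Omega|\le C+C\delta v_*^{\beta-1}$ on $B_\delta$. For large $n$, it follows that on $B_\delta$
\begin{equation}\label{eq:Omega}
v^{\beta-1}-\Omega(v)=(1+O(\delta))v_*^{\beta-1},\qquad\Omega'(v)=-\beta\,\frac{v^{\beta-1}-\Omega(v)}{N+v}<0,
\end{equation}
where the formula for $\Omega'$ comes from direct differentiation.

Substitute $x=\sqrt N(\Omega(v)-\omega_*)$. We have $\sqrt Nv_*^\beta/(N+v_*)\to\infty$, because $v_*\ge c\ell_n$. Hence the range of $x$ exhausts $\R$, and $v/v_*\to1$ when $x$ stays bounded. Define
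\begin{align*}
E(x)&:=-aN\log\frac{N+v}{N+v_*}-\sqrt N\theta_*x,\\
k_n(x)&:=N^{-1/2}e^{N(\theta_*\Omega(v)-K(\theta_*))}f_N(\Omega(v);v).
\end{align*}
Since $\theta_*\omega_*-K(\theta_*)=I(\omega_*)$, the substitution gives
\begin{equation}\label{eq:Qsub}
Q_n(B_\delta)=\frac{a^anN}{\beta\,\Gamma(a)}\,e^{-S_n(t)}\int\frac{v^{a-1}(1+v/N)^{\beta+1-a}}{v^{\beta-1}-\Omega(v)}\,e^{E(x)}k_n(x)\dd x .
\end{equation}
Divide the fraction in the integrand by $v_*^{a-\beta}(1+v_*/N)^{\beta+1-a}$. The quotient is bounded, and it tends to $1$ for fixed $x$.

From \eqref{eq:Omega} we compute
\begin{align*}
E'(x)&=\sqrt N\Big[\frac a{\beta(v^{\beta-1}-\Omega)}-\theta_*\Big],\\
E''(x)&=\frac a{\beta(v^{\beta-1}-\Omega)^2}\Big[1+\frac{(\beta-1)v^{\beta-2}(N+v)}{\beta(v^{\beta-1}-\Omega)}\Big].
\end{align*}
By \eqref{eq:saddle}, $E(0)=E'(0)=0$. With $\chi$ evaluated at $v_*$, we have $E''=(1+O(\delta))\chi/\sigma^2+o(1)$ throughout, and $E''=\chi/\sigma^2+o(1)$ for bounded $x$. The hypothesis gives $\limsup\chi\le1/(2\beta)<1/2$. For small $\delta$ we conclude that
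\begin{equation}\label{eq:E}
E(x)\le\min\Big\{\frac{x^2}{4\sigma^2},\;C\delta\sqrt N\theta_*|x|\Big\},
\end{equation}
and that $E(x)=\chi x^2/(2\sigma^2)+o(1)$ for fixed $x$.

Choose $\rho,\eta\in(0,1)$ with $1+\eta<\rho\beta$. For small $\delta$ and large $n$, every $\theta$ with $|\theta-\theta_*|\le\eta\theta_*$ lies in $[0,\rho av^{1-\beta}]$ for all $v\in B_\delta$. So Proposition \ref{prop:dens}\,ii) applies to all these tilts. The tilt $\theta_*$ gives $k_n(x)\to\phi_\sigma(x)$.

To dominate the integrand, use the tilt $\theta=\theta_*+r/\sqrt N$, where
\[
r:=\operatorname{sgn}(x)\min\big\{|x|/(2\sigma^2),\;\eta\sqrt N\theta_*\big\}.
\]
Since $K''=\sigma^2+o(1)$ in this range, we have $\sqrt N|\Omega-K'(\theta)|\ge|x|/3$ and
\[
N(\theta\Omega-K(\theta))-N(\theta_*\Omega-K(\theta_*))=rx-(\sigma^2+o(1))r^2/2\ge\tfrac23|rx| .
\]
Hence $k_n(x)\le Ce^{-2|rx|/3}/(1+x^2)$. For small $\delta$, \eqref{eq:E} gives $E(x)\le\frac23|rx|$, and so $e^{E(x)}k_n(x)\le C/(1+x^2)$.

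Along any subsequence on which $\chi$ converges, dominated convergence applies to \eqref{eq:Qsub}. As $\int e^{\chi x^2/(2\sigma^2)}\phi_\sigma(x)\dd x=(1-\chi)^{-1/2}$, the result is $G_n(t)$.
\end{proof}

We also record a bound for large $v$. By \eqref{eq:sup} and $\int_0^\infty v^{a-1}(1+v/N)^{-a-1}\dd v=N^a/a$,
\begin{equation}\label{eq:largev}
Q_n([V,\infty))\le n^C(1+V/N)^{-aN}\qquad\text{for }1\le V=O(n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By \eqref{eq:rho} and \eqref{eq:stirling}, it suffices to show that
\begin{equation}\label{eq:goal}
f_n(t)\sim F_n(t)\mathbf 1_{\{t\le t_n^+\}}+G_n(t)\mathbf 1_{\{t\ge t_n^-\}}
\end{equation}
along every sequence of levels $t\in(1,n^{\beta-1})$. The assertion about the dominant term follows from \eqref{eq:compare}. Passing to subsequences, we may assume that one of four cases holds.

\smallskip
\emph{Case 1: $t\le t_c$.} This is Proposition \ref{prop:dens}\,i).

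\smallskip
\emph{Case 2: $t>t_c$ and $(t-t_c)/\eps_n\to y\in[0,\infty)$.} Fix $\rho\in(1/\beta,1)$ and a small $\delta$ with $y\delta^{\beta-1}<\rho$. Apply Lemma \ref{lem:split} with $V=\delta\ell_n$. We have $I'(t)=(ay+o(1))\ell_n^{1-\beta}$, so Proposition \ref{prop:dens}\,ii) applies with $\theta=I'(t)$ and $M=u(V)$. It gives
\begin{equation}\label{eq:fluid}
f_n(t;u(V))\sim F_n(t)=\exp\big(-a\ell_n(y^2/2+o(1))\big).
\end{equation}

Let $v=x\ell_n$, with $x$ in a compact subset of $(0,\infty)$. Then $\Omega(v)=t_c+(y-x^\beta+o(1))\eps_n$. For $\theta=a\vartheta\ell_n^{1-\beta}$ with $0\le\vartheta\le\rho x^{1-\beta}$, this yields
\[
N(\theta\Omega(v)-K(\theta))=a\ell_n\big(\vartheta(y-x^\beta)-\vartheta^2/2+o(1)\big).
\]
By Proposition \ref{prop:dens}\,ii), the integrand of $Q_n$ is therefore at most $\exp(-a\ell_n(H(x)+o(1)))$, uniformly in $x$, where
\[
H(x):=x+\max_{0\le\vartheta\le\rho x^{1-\beta}}\big(\vartheta(y-x^\beta)-\vartheta^2/2\big).
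\]
The function $H$ is continuous and piecewise smooth, with $H(0+)=y^2/2$ and $H(\infty)=\infty$. Its derivative has the sign of $\Upsilon(x)-y$, as the three possible positions of the maximizer show:
\begin{itemize}
\item If $y-x^\beta<0$, then $H'=1$ and $\Upsilon(x)>y$.
\item If $0<y-x^\beta<\rho x^{1-\beta}$, then $H'=\beta x^{\beta-1}(\Upsilon(x)-y)$.
\item If $y-x^\beta>\rho x^{1-\beta}$, then $H'\le1-\beta\rho<0$ and $\Upsilon(x)<y$.
\end{itemize}
So $H$ is strictly increasing if $y\le\min\Upsilon$. Otherwise it first increases, then decreases, and then increases from the larger root $x_+$ of $\Upsilon(x)=y$. That root falls under the second alternative, so
\[
H(x_+)=x_++\frac{x_+^{2-2\beta}}{2\beta^2}=\frac{y^2}2+\frac{x_+}2\big(x_c^{2\beta-1}-x_+^{2\beta-1}\big).
\]
The region $v\ge L\ell_n$ contributes at most $\exp(-a\ell_n(L+o(1)))$ by \eqref{eq:largev}. It is negligible once $L$ is large.

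If $y<y_c$, then $\inf_{x\ge\delta}H(x)>y^2/2$. Thus $Q_n((V,\infty))=o(F_n(t))$. Also $G_n(t)=o(F_n(t))$ whenever $t\ge t_n^-$, by \eqref{eq:compare}. This proves \eqref{eq:goal}.

If $y\ge y_c$, then $v_*/\ell_n\to x_+\ge x_c$ and $H(x_+)\le y^2/2$. On the set of $x\ge\delta$ with $|x/x_+-1|\ge\delta/2$, the infimum of $H$ exceeds $H(x_+)$. By \eqref{eq:compare}, the part of $Q_n$ outside $B_\delta$ is therefore $o(G_n(t))$. Proposition \ref{prop:saddle} and \eqref{eq:fluid} give $f_n(t)\sim F_n(t)+G_n(t)$. Since $F_n(t)=o(G_n(t))$ for $y>y_c$, this is \eqref{eq:goal}.

\smallskip
In the remaining cases $(t-t_c)/\eps_n\to\infty$, so $v_*/\ell_n\to\infty$ by Lemma \ref{lem:G}. Fix $\delta$ as in Proposition \ref{prop:saddle}, and put $M:=u((1-\delta)v_*)$. By Lemma \ref{lem:split}, it suffices to prove that
\begin{equation}\label{eq:rest}
f_n(t;M)+Q_n\big([(1+\delta)v_*,\infty)\big)=o(G_n(t)).
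\end{equation}

\emph{Case 3: $\ell_n\ll v_*=O(n)$.} Put $u_*:=u(v_*)$, which is comparable to $v_*$. Then $1-u_*/n=(1+v_*/N)^{-1}$. Both $\log n$ and $nv_*^{2-2\beta}$ are $o(v_*)$, so
\[
G_n(t)=(1-u_*/n)^{aN}e^{o(v_*)} .
\]
By \eqref{eq:largev}, the second term of \eqref{eq:rest} is at most $n^C(1-u_*/n)^{aN}e^{-cv_*}$, which is negligible.

The first term vanishes unless $t\le M^{\beta-1}$. By \eqref{eq:tn},
\[
t-t_c=u_*^\beta/n+O(v_*^{1-\beta}+v_*/n)\sim u_*^\beta/n .
\]
Also $M\le(1-c)u_*$. Choosing $\rho$ close enough to $1$, we get $\rho(t-t_c)M^{1-\beta}\ge(1+c')u_*/n$ for some $c'>0$. Proposition \ref{prop:dens}\,iii) then gives
\[
f_n(t;M)\le(1-u_*/n)^{an}e^{-ac'u_*+o(v_*)}=o(G_n(t)).
\]

\emph{Case 4: $v_*/n\to\infty$.} By \eqref{eq:tn}, $1-n^{1-\beta}t\sim\beta N/v_*$. Consider any configuration, and let $v$ be the ratio of its largest variable to the mean of the others. Since $n^{1-\beta}T_n\le(v/(N+v))^{\beta-1}$, the convergence $n^{1-\beta}T_n\to1$ forces $v/N\to\infty$. Then \eqref{eq:Tn} and $NT_N\le N^\beta$ give $1-n^{1-\beta}T_n\sim\beta N/v$. Thus, for large $n$, all configurations with $T_n$ sufficiently close to $t$ have $v\in B_\delta$. Both terms on the left of \eqref{eq:rest} vanish.
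\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
i) Regard $k:=\sqrt{2pqJ}\,t\psi/\mu$ as a function of $J\in(0,\infty)$. The substitution $\zeta=\sqrt{2J}$ in Theorem \ref{thm:local} gives, uniformly,
\[
\Pro(R_n>z)\sim\sqrt{\frac n{2\pi}}\int_{\sqrt{2J(z)}}^\infty k(\zeta^2/2)\,e^{-n\zeta^2/2}\dd\zeta .
\]
As $J\to0$, the function $k$ has a finite positive limit, because $\mu'(m_{p,q})>0$. As $\theta\to-\infty$, Lemma \ref{lem:K}\,ii) gives $k\sim c\sqrt{|\theta|J}$ and
\[
\frac{\mathrm dJ}{\mathrm d\log|\theta|}=\theta K''(\theta)\Big(\theta+\frac1{pt}\Big)\to\frac12 .
\]
Hence $\log k$ is uniformly continuous on $(0,\infty)$. For each $\eta>0$, it follows that
\[
|\log k(J')-\log k(J)|\le\eta+C_\eta|J'-J| .
\]
Under the normalized Gaussian weight on the interval of integration, $n(\zeta^2/2-J(z))$ has a density equal to $e^{-x}$ times a decreasing function. It is therefore stochastically smaller than a standard exponential variable. So $k(\zeta^2/2)$ may be replaced by $k(J(z))$, with a uniformly small relative error.

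ii) Put $\overline F_n(t):=\overline\Phi(\sqrt{2nI(t)})$. On $[t_c,t_n^+]$ we have $-\overline F_n'\sim F_n$ uniformly. Integrating \eqref{eq:goal} and using \eqref{eq:Gder}, we obtain
\[
\Pro(T_n>t)\sim\big(\overline F_n(t)-\overline F_n(t_n^+)\big)\mathbf 1_{\{t\le t_n^+\}}+\overline G_n(\max\{t,t_n^-\}).
\]
The limits \eqref{eq:compare} also hold for $\overline F_n$ and $\overline G_n$. Thus $\overline F_n(t_n^+)=o(\overline G_n(t_n^+))$ and $\overline G_n(t_n^-)=o(\overline F_n(t_n^-))$. Both functions are decreasing, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Write $r_n(x):=\varrho_n(\log z+x/n)/\varrho_n(\log z)$ and $\mu=\mu(z)$.

i) Theorem \ref{thm:local} gives
\begin{equation}\label{eq:localratio}
\varrho_n(\log z)\sim\sqrt{\frac n{2\pi}}\sqrt{q\max\{p,q\}}\;t\,\psi(t)\,e^{-nJ(z)},\qquad r_n(x)\to e^{-\mu x}.
\end{equation}
To dominate $r_n$, fix $n_1$ so large that $F_{n_1}\le2f_{n_1}\le C$ on $(1,t_c]$. Proposition \ref{prop:dens}\,i) and \eqref{eq:sup} then give
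\[
f_n(t')\le C\sqrt n\,e^{-(n-n_1)I(\min\{t',t_c\})}\qquad\text{for all }t'>1 .
\]
By \eqref{eq:rho}, $\varrho_n(\log z')\le C\sqrt n\,e^{C|\log z'|}e^{-(n-n_1)J(z')}$. Since $J$ is convex in $\log z$,
\begin{equation}\label{eq:dom}
r_n(x)\le Ce^{-\mu x+C|x|/n}\qquad\text{for all }x\in\R .
\end{equation}
Integrate over the half-line on which $\mu x>0$. Dominated convergence gives $P_n(z)\sim\varrho_n(\log z)/(n|\mu|)$.

ii) Theorem \ref{thm:uniform}\,ii) gives $P_n(z)\sim\overline G_n(t)$. Insert Lemma \ref{lem:Psi}, noting that $\chi\to0$ and $v/N\to0$.

iii) By Theorem \ref{thm:local}, uniformly over those $x\le0$ that lie in the support,
\[
r_n(x)\sim e^{x-px/n}\,\frac{G_n(te^{-px/n})}{G_n(t)} .
\]
By \eqref{eq:Gder}, the last ratio is at most $1$, and it tends to $1$ for fixed $x$ because $S_n'=o(n)$ near $t$. Hence $P_n(z)\sim\varrho_n(\log z)/n\sim pt\,A_n(z)G_n(t)/n$. Insert Lemma \ref{lem:Psi}.
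\end{proof}

\section{Proof of the Main Result for $\ell_p^n$-Balls}\label{sec:ball}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
i) Put $z_n:=ze^{x_n/n}$ and $\mu=\mu(z)$, so that $\mu>-1$. By Lemma \ref{lem:rep},
\[
\Pro(\mathscr R_n\le z_n)=\E\min\{1,(z_n/R_n)^n\}.
\]
Suppose first that $t<t_c$. Substitute $R_n=ze^{s/n}$ and use \eqref{eq:localratio} and \eqref{eq:dom}. The quotient $n\mathscr P_n(z_n)/\varrho_n(\log z)$ converges to
\[
\int_x^\infty(1-e^{x-s})e^{-\mu s}\dd s\quad\text{if }\mu>0,\qquad\int_\R\min\{1,e^{x-s}\}e^{-\mu s}\dd s\quad\text{if }-1<\mu<0 .
\]
Each integral equals $e^{-\mu x}/(|\mu|(1+\mu))$. Since $P_n(z)\sim\varrho_n(\log z)/(n|\mu|)$, the claim follows.

The only other possibility is $p<q$ and $z>m_{p,q}$, where $\mu=0$. As $-\log U$ is exponentially distributed,
\[
\Pro(\mathscr R_n>z_n)=\int_0^\infty e^{-s}\,\Pro(R_n>z_ne^{s/n})\dd s .
\]
By Theorem \ref{thm:uniform}\,ii) and \eqref{eq:Gder}, we have $\Pro(R_n>z_ne^{s/n})\sim P_n(z)$ for each fixed $s\ge0$. This probability is decreasing in $s$, so dominated convergence applies.

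ii) Let $\mathscr R_n'$ be the variable $\mathscr R_n$ with $p$ and $q$ interchanged. Computing the volume of $\B_p^n\cap zn^{1/q-1/p}\B_q^n$ relative to each of the two balls gives
\[
\Pro(\mathscr R_n\le z)=(zc_{n,q}/c_{n,p})^n\,\Pro(\mathscr R_n'\le1/z).
\]
If $1/z>m_{q,p}$, the last probability tends to $1$. If $1/z=m_{q,p}$, it tends to $1/2$. Indeed, by Lemma \ref{lem:rep} and the delta method, $\sqrt n(\mathscr R_n'-m_{q,p})$ has a centred nondegenerate normal limit, as in \cite{Sch}. Now use \eqref{eq:stirling}.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:K}]
For $\theta<0$, the mean $\partial_1\Lambda_\infty(\alpha,\theta)$ increases strictly from $0$ to $\infty$ as $\alpha$ runs through $\R$. For $\theta=0$ it equals $1$ only at $\alpha=0$. All derivatives of $\Lambda_\infty$ are continuous on $\{\theta<0\}\cup\{\alpha<a,\ \theta\le0\}$. The implicit function theorem shows that $\alpha(\theta)$ is smooth up to $\theta=0$, with $\alpha'=-\Sigma_{12}/\Sigma_{11}$. This is negative because $x$ and $x^\beta$ are both increasing.

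The formulas for $K'$ and $K''$ follow by differentiation. Integrating the derivative of $x^ae^{(\alpha-a)x+\theta x^\beta}$ over $(0,\infty)$ gives $a+(\alpha-a)+\beta\theta K'(\theta)=0$. This proves i).

For ii), we use \eqref{eq:rescale}, \eqref{eq:xidens} and the bounds that follow them, which rely only on i). Since $\E X=1$, we have $1-x_0=|\theta|^{-1/2}\E\xi\to0$, and so $K'(\theta)\to1$. By dominated convergence, $W$ converges with all its moments to $(\mathcal N/\sqrt{\beta(\beta-1)},\,\mathcal N^2/2)$, where $\mathcal N$ is standard normal. Finally, $\det\operatorname{Cov}W=|\theta|^3\det\Sigma$ and $\operatorname{Var}\xi=|\theta|\Sigma_{11}$. Thus $|\theta|^3\det\Sigma$ has a positive limit, and $\theta^2K''\to\operatorname{Var}(\mathcal N^2/2)=1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:G}]
We have $\omega'(v)\sim-a\sigma^2(\beta-1)v^{-\beta}/\beta$. Hence, uniformly in $v\ge x_-\ell_n$,
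\[
D:=1+\frac{(N+v)\omega'(v)}{\beta(v^{\beta-1}-\omega(v))}=1-\chi+o(1),
\]
which is bounded away from $0$. Differentiation and \eqref{eq:saddle} give
\[
\mathsf t_n'(v)=\frac{n^{\beta-1}N\beta(v^{\beta-1}-\omega(v))}{(N+v)^{\beta+1}}\,D,\qquad\frac{\mathrm d}{\mathrm dv}S_n(\mathsf t_n(v))=\frac{aD}{1+v/N}.
\]
Together with $\mathsf t_n(\infty)=n^{\beta-1}$, this proves the bijectivity and the formula for $S_n'$.

The prefactors of $e^{-S_n}$ in $G_n$ and $\overline G_n$ have logarithmic derivatives $O(1/v)$ with respect to $v$. This is uniformly $o(1/(1+v/N))$, which proves the first part of \eqref{eq:Gder}. In particular, $-\overline G_n'\sim S_n'\overline G_n\sim G_n$. Since $\overline G_n$ tends to $0$ at the right endpoint, integration gives the second part.

If $v/\ell_n\to x$, then
\[
v^\beta/n\sim x^\beta\eps_n,\qquad\omega(v)-t_c\sim x^{1-\beta}\eps_n/\beta,\qquad v/n=o(\eps_n).
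\]
Also, $nI(t_c+y\eps_n)=a\ell_n(y^2/2+o(1))$ for bounded $y$. The remaining claims follow, because the prefactors are of polynomial order in $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Psi}]
For fixed $\xi>0$ we have $\mathsf t_n(\xi N^{1/\beta})\to t_c+\xi^\beta$. By monotonicity, the solution of $\mathsf t_n(v)=t$ satisfies $vN^{-1/\beta}\to d$.

By \eqref{eq:saddle} and the formula for $\Omega'$ in \eqref{eq:Omega}, this solution is a critical point of $a\log(1+v/N)+I(\Omega(v))$. In the variable $\xi=vN^{-1/\beta}$, that function is \eqref{eq:crit} with $\eta=N^{1/\beta-1}$ and with $t$ replaced by $\tilde t:=t(N/n)^{\beta-1}$. The critical point near $d$ is unique, so
\[
S_n(t)=N\mathcal S(N^{1/\beta-1},\tilde t).
\]
In the Taylor expansion in $\eta$, the terms with $k>\beta/(\beta-1)$ contribute $o(1)$. Replacing $(N,\tilde t)$ by $(n,t)$ changes each remaining term by $O(n^{1/\beta-1})$.

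To find the coefficients, put $\xi=d+\eta s$ in \eqref{eq:crit}. This gives
\[
a\eta d+\eta^2\Big[as-\frac{ad^2}2+\frac{\beta^2(td-d^{\beta-1}s)^2}{2\sigma^2}\Big]+O(\eta^3).
\]
Minimizing the bracket over $s$ and using $t=t_c+d^\beta$ yields $b_1$ and $b_2$.
\end{proof}

\end{document}
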